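\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Flags of quadrics and local minima of real quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A real polynomial of degree four in $n$ variables has at most $3^n$
nondegenerate critical points, and a sum of $n$ double wells has $2^n$
local minima. We construct quartics with more than $\rho^n/4$
nondegenerate local minima, where $\rho=2.5213\dots$ is the real root of
$\lambda^3-3\lambda^2+2\lambda-2$. Each of them is a sum of squares of
$n+1$ quadratic polynomials with separated variables. The same bound
follows for local minima of quartic forms on a sphere and for robust
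eigenvectors of symmetric tensors of order four. The exact exponential
rate, which lies between $\rho$ and $3$, is not determined.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

How many local minima can a real polynomial of a given degree have? Up to
degree three there is at most one strict local minimum, as one sees by
restricting to a line. Degree four is thus the first case of interest,
and already there the answer is unknown, even on the exponential scale.
Denote by $\mu(n)$ the largest number of nondegenerate local minima of a
real polynomial of degree at most four in $n$ variables, and put
$$
\gamma=\lim_{n\to\infty}\mu(n)^{1/n}.
$$
The polynomial $\sum (x_i^2-1)^2$ and the B\'ezout theorem give
$2\le\gamma\le 3$.

For two variables the distribution of critical points among the indices
was studied by Durfee, Kronenfeld, Munson, Roy and Westby \cite{DKMRW}
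and by Shustin \cite{Sh}. There are quartics in two variables with five
local minima (see \cite{MO}). Sums of copies of such a quartic give
$\gamma\ge\sqrt5=2.236\dots$, which is the best bound we know of in the
literature. Our main aim is to prove the following.

\begin{theorem}\label{th:main}
Define the integers $a_n$ by
\begin{equation}\label{eq:rec}
a_1=1,\quad a_2=2,\quad a_3=6,\qquad a_{n+3}=3a_{n+2}-2a_{n+1}+2a_n,
\end{equation}
and let $\rho=2.5213\dots$ be the real root of
$\lambda^3-3\lambda^2+2\lambda-2$. For every $n\ge1$ there are real
polynomials $q_{ri}$ in one variable, of degree at most two, such that
\begin{equation}\label{eq:form}
F(x_1,\dots,x_n)=\sum_{r=0}^n\bigl(q_{r1}(x_1)+\dots+q_{rn}(x_n)\bigr)^2
\end{equation}
has at least $a_n$ nondegenerate local minima. Moreover $a_n>\rho^n/4$,
and therefore $\gamma\ge\rho$.
\end{theorem}

The induction is not made on the quartics themselves. We carry along a
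sequence of quadratic polynomials, together with extrema of each of them
on the common zero set of the preceding ones. A new variable enters all
the polynomials through the same parabola, taken at a different scale in
each. In this way a constrained minimum produces three constrained
extrema and a constrained maximum produces two. Maxima have to be counted
as well, because some of their descendants are minima.

Two general ideas are borrowed. Separation of scales, which lets one
polynomial display several prescribed local pictures, is the principle of
Viro's patchworking \cite{Vi}. Replacing constraints by heavily weighted
squares is the penalty method, which goes back to Courant \cite{Co}. We
need only elementary forms of both, and we prove them.

In Section \ref{sec:prel} we collect the preliminary facts. Section
\ref{sec:flags} introduces flags of quadrics and their marked points, and
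Proposition \ref{prop:penalty} converts marked points into local minima
of a quartic. The inductive step, Theorem \ref{th:step}, is proved in
Section \ref{sec:step}, where the proof of Theorem \ref{th:main} is
completed. In Section \ref{sec:conclusion} we pass to quartic forms and
tensors, and we point out where the construction falls short of the
B\'ezout number.

\section{Preliminaries}\label{sec:prel}

\subsection{The growth constant}

A local minimum is {\it nondegenerate} if the Hessian at that point is
positive definite.

\begin{lemma}\label{lemma:gamma}
The limit $\gamma$ exists, and $\mu(n)\le\gamma^n\le 3^n$ for all $n$.
\end{lemma}

\begin{proof}
A nondegenerate critical point of a quartic is an isolated complex
solution of $n$ equations of degree at most three, so $\mu(n)\le3^n$ by
the B\'ezout theorem. Sums $F(x)+G(y)$ in disjoint sets of variables show
that $\mu(n+m)\ge\mu(n)\mu(m)$. By Fekete's lemma, $\mu(n)^{1/n}$
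converges to its supremum.
\end{proof}

\subsection{Constrained extrema}

Let $g_0,\dots,g_{r-1}$ and $f$ be smooth functions near a point
$p\in\mathbb R^n$, where $0\le r\le n$. We say that $p$ is a {\it regular
minimum of $f$ under the constraints $g_0,\dots,g_{r-1}$} if
\begin{itemize}
\item[(a)] the functions $g_i$ vanish at $p$ and their differentials at
$p$ are linearly independent;
\item[(b)] the restriction of $f$ to the manifold
$\{g_0=\dots=g_{r-1}=0\}$ has a critical point at $p$, with positive
definite Hessian.
\end{itemize}
A {\it regular maximum} is defined in the same way, with negative
definite Hessian. For $r=0$ there are no constraints. For $r=n$ the
condition (b) is empty, and a point satisfying (a) is both a regular
minimum and a regular maximum. These notions are invariant under changes
of coordinates and under multiplication of $f$ by a positive constant.

\begin{lemma}\label{lemma:stable}
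Let $g_0^\varepsilon,\dots,g_{r-1}^\varepsilon,f^\varepsilon$ be smooth
functions of $(x,\varepsilon)$ near $(p,0)$. Suppose that $p$ is a
regular minimum (maximum) of $f^0$ under the constraints $g_i^0$. Then
for all small $\varepsilon$ there is a regular minimum (maximum)
$p_\varepsilon$ of $f^\varepsilon$ under the constraints
$g_i^\varepsilon$, and $p_\varepsilon\to p$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Choose affine functions $z=(z_1,\dots,z_{n-r})$ which vanish at $p$ and
complete $g_0^0,\dots,g_{r-1}^0$ to a local coordinate system. By the
implicit function theorem, the manifold
$\{g_0^\varepsilon=\dots=g_{r-1}^\varepsilon=0\}$ is parametrized near
$p$ by $z$, smoothly in $(z,\varepsilon)$, and the differentials of the
constraints stay independent. The restriction of $f^\varepsilon$ becomes
a smooth function $h(z,\varepsilon)$. We have $\partial_zh(0,0)=0$, and
$\partial_z^2h(0,0)$ is definite. A second application of the implicit
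function theorem solves $\partial_zh=0$ by $z=z(\varepsilon)$ with
$z(0)=0$. Definiteness persists by continuity.
\end{proof}

\section{Flags of quadrics}\label{sec:flags}

\subsection{Marked points}

By a {\it flag} in $\mathbb R^n$ we mean a sequence
$\mathcal A=(A_0,\dots,A_n)$ of real polynomials of degree at most two in
$n$ variables. It defines the sets
$$
\mathbb R^n=V_0\supset V_1\supset\dots\supset V_n,\qquad
V_r=\{A_0=\dots=A_{r-1}=0\}.
$$
The flag is {\it separated} if each $A_r$ is a sum of polynomials in one
variable.

A point $p$ has {\it level} $r$ if $p\in V_r$ and $A_r(p)\ne0$. A point
has at most one level. We call $A_r(p)$ the {\it value} of $p$. We are
going to use points of level $r$ which are regular extrema of $A_r$ under
the constraints $A_0,\dots,A_{r-1}$, of the following three types:
\begin{itemize}
\item[] type I: a regular minimum with positive value;
\item[] type II: a regular maximum with positive value;
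\item[] type III: a regular minimum with negative value.
\end{itemize}
A {\it marked flag} is a flag together with a finite set of distinct
points, of arbitrary levels, each labelled by one type which it has. A
point of level $n$ may have both types I and II, but it gets only one
label. The {\it weight} of a marked flag is the triple $(a,b,c)$ of the
numbers of points labelled I, II and III.

\begin{example}\label{ex:start}
Let $n=1$ and
$$
A_0=8x^2-8x+1,\qquad A_1=x^2.
$$
The point $x=1/2$ has level $0$ and value $-1$, and it is of type III.
The simple roots $x=(2\pm\sqrt2)/4$ of $A_0$ have level $1$ and positive
values. We label one of them I and the other II. This is a separated
marked flag of weight $(1,1,1)$.
\end{example}

\subsection{From a flag to a quartic}

A single quartic detects the points of type I of all levels at once.

\begin{proposition}\label{prop:penalty}
Let $\mathcal A$ be a marked flag of weight $(a,b,c)$ in $\mathbb R^n$.
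For all sufficiently small $\eta>0$ the polynomial
\begin{equation}\label{eq:penalty}
F_\eta=\sum_{i=0}^n\eta^{2i}A_i^2
\end{equation}
has at least $a$ nondegenerate local minima.
\end{proposition}

\begin{proof}
Let $p$ be a point labelled I, of level $r$. Choose local coordinates
$(y_0,\dots,y_{r-1},z)$ centered at $p$ in which $y_i=A_i$. For $\eta>0$
make the substitution $y_i=\eta^{r-i}u_i$. Then
$$
\eta^{-2r}F_\eta=\sum_{i<r}u_i^2+A_r^2+\sum_{i>r}\eta^{2(i-r)}A_i^2,
$$
where the functions $A_i$ with $i\ge r$ are evaluated at
$(\eta^ru_0,\dots,\eta u_{r-1},z)$. The right-hand side is a smooth
function of $(u,z,\eta)$ near the origin. At $\eta=0$ it is equal to
\begin{equation}\label{eq:limit}
\sum_{i<r}u_i^2+h(z)^2,\qquad h(z)=A_r(0,z).
\end{equation}
Since $p$ is of type I, we have $h(0)>0$ and $dh(0)=0$, and the Hessian
$H$ of $h$ at $0$ is positive definite. The Hessian of $h^2$ at $0$ is
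$2h(0)H$. Thus (\ref{eq:limit}) has a nondegenerate minimum at the
origin.

By Lemma \ref{lemma:stable}, applied without constraints, $F_\eta$ has a
nondegenerate local minimum which tends to $p$ as $\eta\to0$. There are
finitely many marked points and they are distinct, so for small $\eta$
all these minima exist and are distinct.
\end{proof}

\section{Adding a variable}\label{sec:step}

\subsection{One parabola}

Put
$$
w(\tau)=\tau(\tau-1).
$$
The function $w$ has a nondegenerate minimum at $\tau=1/2$, equal to
$-1/4$. Fix $D>0$. For $|v|<D/4$ the equation $v+Dw(\tau)=0$ has two
simple real roots
$$
\tau_\pm(v)=\frac{1\pm\sqrt{1-4v/D}}{2},\qquad
\tau_-(v)<\frac12<\tau_+(v).
$$

\begin{lemma}\label{lemma:roots}
Let $h_\pm(v)=\tau_\pm(v)^2$ and $0<|v|<D/4$. Then $h_\pm(v)>0$ and
$h_+'(v)<0$, while $h_-'(v)$ is nonzero and has the sign of $v$.
\end{lemma}

\begin{proof}
The root $\tau_+$ is positive, and $\tau_-$ is nonzero with the sign of
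$v$. Differentiating the equation we get
$$
h_\pm'(v)=-\frac{2\tau_\pm(v)}{D\,(2\tau_\pm(v)-1)},
$$
and the statement follows from $2\tau_--1<0<2\tau_+-1$.
\end{proof}

\subsection{The inductive step}

\begin{theorem}\label{th:step}
Suppose that there is a separated marked flag of weight $(a,b,c)$ in
$\mathbb R^n$. Then there is a separated marked flag in
$\mathbb R^{n+1}$ of weight
\begin{equation}\label{eq:weight}
(a+b,\quad a+b+2c,\quad a+c).
\end{equation}
\end{theorem}

\begin{proof}
Let $(A_0,\dots,A_n)$ be the given flag and put $A_{n+1}=0$. Choose $D>0$
so that the values of all marked points lie in $(-D/4,D/4)$. Denote the
new variable by $t$. For $\varepsilon>0$ define
\begin{equation}\label{eq:new}
B_i(x,t)=A_i(x)+D\,w(t/\varepsilon^i),\qquad i=0,\dots,n+1.
\end{equation}
This is a separated flag in $\mathbb R^{n+1}$.

Fix a marked point $p$ of level $r$ and value $v=A_r(p)$. We study the
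new flag in the coordinates $(x,\tau)$, where $t=\varepsilon^r\tau$. In
these coordinates
\begin{equation}\label{eq:chart}
\aligned
B_i&=A_i(x)+D\,w(\varepsilon^{r-i}\tau),\qquad i<r,\\
B_r&=A_r(x)+D\,w(\tau),\\
\frac{\varepsilon^2}{D}B_{r+1}&=\tau^2-\varepsilon\tau+
\frac{\varepsilon^2}{D}A_{r+1}(x).
\endaligned
\end{equation}
The right-hand sides are polynomials in $(x,\tau,\varepsilon)$. Since
$w(0)=0$, at $\varepsilon=0$ they become
\begin{equation}\label{eq:chart0}
A_0(x),\ \dots,\ A_{r-1}(x),\qquad A_r(x)+Dw(\tau),\qquad \tau^2.
\end{equation}
The polynomials $B_i$ with $i>r+1$ do not enter the definition of points
of levels $r$ and $r+1$, so we need no information about them.

\medskip

{\it A descendant of level $r$.} Suppose that $p$ is labelled I or III.
The first $r$ functions in (\ref{eq:chart0}) have independent
differentials at $(p,1/2)$, and they define the manifold
$V_r\times\mathbb R$ near this point. The function $A_r(x)+Dw(\tau)$ has
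a regular minimum there, with the value $v-D/4<0$. By Lemma
\ref{lemma:stable}, for small $\varepsilon>0$ there is a regular minimum
of $B_r$ under the constraints $B_0,\dots,B_{r-1}$ close to $(p,1/2)$,
and $B_r$ is negative at it. This is a point of level $r$ and of type
III.

\medskip

{\it Two descendants of level $r+1$.} Now let $p$ have any label.
Consider the two points $(p,\tau_\pm(v))$. The first $r+1$ functions in
(\ref{eq:chart0}) vanish at each of them. Their differentials are
independent there, because the first $r$ functions do not depend on
$\tau$, whereas $w'(\tau_\pm(v))\ne0$. Near $(p,\tau_\pm(v))$ their
common zero set is the graph
$$
\tau=\tau_\pm(A_r(x)),\qquad x\in V_r.
$$
On this graph the last function in (\ref{eq:chart0}) is
$h_\pm\circ A_r|_{V_r}$. It has a critical point at $p$, and its Hessian
is $h_\pm'(v)$ times the Hessian of $A_r|_{V_r}$. By Lemma
\ref{lemma:roots} this is a regular extremum with the positive value
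$h_\pm(v)$. At $\tau_+$, minima and maxima are interchanged. At $\tau_-$
they are preserved if $v>0$ and interchanged if $v<0$.

Apply Lemma \ref{lemma:stable} to the functions (\ref{eq:chart}), and
note that $\varepsilon^2/D>0$. For small $\varepsilon>0$ we get two
regular extrema of $B_{r+1}$ under the constraints $B_0,\dots,B_r$, at
which $B_{r+1}$ is positive. They are points of level $r+1$, of type I or
II.

\medskip

We label the descendants according to the following table:
$$
\begin{array}{c|ccc}
\mbox{label of } p & \tau\approx\tau_-(v) & \tau\approx 1/2 &
\tau\approx\tau_+(v)\\ \hline
\mathrm{I}   & \mathrm{I}  & \mathrm{III} & \mathrm{II}\\
\mathrm{II}  & \mathrm{II} & \mbox{none}  & \mathrm{I}\\
\mathrm{III} & \mathrm{II} & \mathrm{III} & \mathrm{II}
\end{array}
$$
If $r=n$, the descendants of level $n+1$ have both types I and II, so the
labels in the table are admissible in this case too.

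There are finitely many marked points, so one small $\varepsilon$ serves
for all of them. As $\varepsilon\to0$, the $x$-coordinate of a descendant
of $p$ tends to $p$. Hence descendants of different points are different.
Descendants of the same point are different because their
$\tau$-coordinates have different limits. Counting the entries of the
table we get (\ref{eq:weight}).
\end{proof}

\subsection{Counting the minima}

\begin{proof}[Proof of Theorem \ref{th:main}]
Start from Example \ref{ex:start} and apply Theorem \ref{th:step}
repeatedly. For every $n$ we get a separated marked flag in $\mathbb R^n$
of weight $(a_n,b_n,c_n)$, where
$$
\left(\begin{array}{c}a_n\\ b_n\\ c_n\end{array}\right)
=M^{n-1}\left(\begin{array}{c}1\\1\\1\end{array}\right),\qquad
M=\left(\begin{array}{ccc}1&1&0\\1&1&2\\1&0&1\end{array}\right).
$$
The first three weights are $(1,1,1)$, $(2,4,2)$ and $(6,10,4)$. The
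characteristic polynomial of $M$ is
$$
(\lambda-1)^3-(\lambda-1)-2=\lambda^3-3\lambda^2+2\lambda-2.
$$
By the Cayley--Hamilton theorem, $a_n$ is the sequence (\ref{eq:rec}).
The polynomial (\ref{eq:penalty}) has the form (\ref{eq:form}), and by
Proposition \ref{prop:penalty} it has at least $a_n$ nondegenerate local
minima when $\eta$ is small.

It remains to estimate $a_n$. Put $\sigma=\rho-1$, so that
$\sigma^3=\sigma+2$ and $1.52<\sigma<1.53$. The vector
$$
e=(\sigma^{-1},\ 1,\ \sigma^{-2})^T
$$
satisfies $Me=\rho e$. Indeed, the first and the third coordinates of
this equality are identities, and the second one reads
$\sigma^{-1}+2\sigma^{-2}=\sigma$. The coordinates of $e$ do not exceed
$1$, and the entries of $M$ are nonnegative. Therefore
$$
a_n\ge\frac{\rho^{n-1}}{\sigma}=\frac{\rho^n}{\sigma(\sigma+1)}
>\frac{\rho^n}{4}.
$$
\end{proof}

\begin{example}
The first weights are
$$
\begin{array}{c|rrrrrrrrr}
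n   &1&2&3 &4 &5 &6  &7  &8  &9\\ \hline
a_n &1&2&6 &16&40&100&252&636&1604\\
b_n &1&4&10&24&60&152&384&968&2440\\
c_n &1&2&4 &10&26&66 &166&418&1054
\end{array}
$$
In five variables we get $40$ local minima, against $32$ for a sum of
double wells. In eight variables we get $636$, against $625$ for a sum of
four planar quartics with five minima each.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Quartic forms and robust eigenvectors}

A real symmetric tensor of order four is the same as a quartic form $G$.
A unit vector is a {\it robust eigenvector} of $G$ if it is an attracting
fixed point of the power iteration
$$
\Psi(x)=\frac{\nabla G(x)}{|\nabla G(x)|}
$$
on the unit sphere (see \cite{AGHKT}).

\begin{corollary}\label{cor:forms}
For every $n\ge1$ there is a quartic form in $n+1$ variables with at
least $a_n$ antipodal pairs of nondegenerate local minima on the unit
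sphere. There is also a quartic form in $n+1$ variables with at least
$a_n$ antipodal pairs of robust eigenvectors.
\end{corollary}

\begin{proof}
Take $F$ from Theorem \ref{th:main} and, for $\delta>0$, put
$$
\widetilde F(x_0,x)=x_0^4\,F\Bigl(\frac{x}{\delta x_0}\Bigr).
$$
On the hemisphere $x_0>0$ use the coordinates $y=x/(\delta x_0)$. The
restriction of $\widetilde F$ to the sphere is then
$F(y)/(1+\delta^2|y|^2)^2$. For small $\delta$ it has at least $a_n$
nondegenerate local minima, by Lemma \ref{lemma:stable}. This proves the
first statement.

Let $G=C(x_0^2+|x|^2)^2-\widetilde F$, with $C$ so large that $G>0$ on
the sphere. Let $p$ be one of the minima just found, and let $H$ be the
Hessian at $p$ of the restriction of $\widetilde F$ to the sphere. Euler's
identity gives $\nabla G(p)=4G(p)p$, so $\Psi(p)=p$. It also shows that
$p$ is an eigenvector of the symmetric matrix $\nabla^2G(p)$, which
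therefore preserves $p^\perp$. On $p^\perp$ we have
$\nabla^2G(p)-4G(p)I=-H$, and thus
$$
d\Psi_p=I-\frac{H}{4\,(C-\widetilde F(p))}.
$$
For large $C$ all eigenvalues of this operator lie in $(0,1)$. Hence $p$
and $-p$ are attracting.
\end{proof}

\subsection{The gap to the B\'ezout number}

A generic quadratic function has $2^r\binom nr$ complex critical points
on a generic intersection of $r$ quadrics in $\mathbb C^n$ (see
\cite{NR}), and the sum of these numbers over all levels is $3^n$. This
corresponds to three descendants of each point, one on the same level and
two on the next one. Our construction loses exactly one of the nine
entries of the table in the proof of Theorem \ref{th:step}. Over a
maximum of level $r<n$, the critical point near the vertex of the
parabola is a saddle. This single loss lowers the rate from $3$ to
$\rho$.

Theorem \ref{th:main} and Lemma \ref{lemma:gamma} give
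$$
2.5213\ldots\le\gamma\le3.
$$
We have not determined $\gamma$. In particular, we do not know whether
$\gamma=3$, that is, whether the B\'ezout bound is sharp for local minima
of quartics on the exponential scale.

\end{document}
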